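\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,slashed}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\MI}{\mathcal M_{\rm I}}
\newcommand{\MIp}{\mathcal M_{\rm I'}}
\newcommand{\MU}{\mathcal M_{\rm I\cup II}}
\newcommand{\sH}{\mathscr H}
\newcommand{\sI}{\mathscr I}
\newcommand{\N}{\mathcal N}
\newcommand{\DD}{\mathbb D}
\newcommand{\one}{\mathbf 1}
\newcommand{\p}{\partial}
\newcommand{\stt}{{}^*t}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\WF}{\operatorname{WF}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[The Unruh state for massless fermions on Kerr spacetime]
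{A short proof that the Unruh state for massless fermions on Kerr spacetime
is pure and Hadamard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of G\'erard, H\"afner and Wrochna on the
Unruh state for Weyl fields on Kerr spacetime, for all $0<|a|<M$. Characteristic
data are treated as the source created by cutting off a solution at the horizon
or at null infinity, so that propagation of singularities applies directly. The
monotonicity of one explicit function replaces the analysis of the trapped set.
The scattering theory is derived from a radial ODE and charge conservation,
without Mourre theory.
\end{abstract}

\maketitle

\section{Introduction and summary}

\subsection{Introduction}
The Unruh state \cite{U} models a quantum field long after the formation of a
black hole. It is specified by positive frequency conditions on the horizon and
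on past null infinity. The main problem is to show that these conditions at the
boundary imply the Hadamard condition inside the spacetime. On Schwarzschild
spacetime this was done by Dappiaggi--Moretti--Pinamonti \cite{DMP}, using a
Killing field which is time-like in the whole exterior. The Kerr metric has no
such field.

For massless fermions, G\'erard--H\"afner--Wrochna \cite{GHW} solved the problem
when $|a|/M$ is small, and H\"afner--Klein \cite{HK} extended the result to
$|a|<M$. To our knowledge these two papers give the simplest available proof.
It has three substantial parts:
\begin{itemize}
\item the scattering theory of H\"afner--Nicolas \cite{HN}, based on a Mourre
estimate;
\item Green's formulas for $L^2$ solutions on several families of partly null
Cauchy surfaces, combined with wavefront set estimates;
\item a classification of null geodesics and, for large $a$, the description of
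the trapped set from \cite{Dy}.
\end{itemize}
We replace each part by a short direct argument. Apart from the textbook forms
of the Kerr metric and of its Weyl equation, we use only the general facts listed
in Section \ref{s:weyl}. No result of \cite{GHW,HK,HN} is assumed.

\subsection{Main result}
Let $\M$ be the Kerr--Kruskal spacetime, $\MI$ its exterior region, and $\MU$
the union of the exterior, the future horizon and the black hole interior. Let
$\sH=\{V=0\}$ be the long horizon, $\sH_-\subset\sH$ the past horizon of $\MI$,
$\sI_-$ its past null infinity, and $\sI_-'$ the image of $\sI_-$ under the wedge
reflection. The Killing fields $v_\sH$ and $v_\sI$ generate $\sH_-$ and $\sI_-$,
and $\kappa$ is the surface gravity. Precise definitions are in Section
\ref{s:kerr}.

\begin{theorem}\label{main}
Let $0<|a|<M$, and consider the Weyl equation on $\M$.
\begin{enumerate}
\item There is a unique quasi-free state $\omega_\M$, the Unruh state, with data
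$\one_{\R^\pm}(-i^{-1}\p_U)$ on $\sH$, $\one_{\R^\pm}(i^{-1}\p_{t^*})$ on
$\sI_-$ and $\one_{\R^\mp}(i^{-1}\p_{t^*})$ on $\sI_-'$.
\item The state $\omega_\M$ and its restriction to $\MU$ are pure.
\item The restriction of $\omega_\M$ to $\MI$ is thermal on $\sH_-$ with respect
to $v_\sH$, at the Hawking temperature $\kappa/2\pi$.
\item The restriction of $\omega_\M$ to $\MU$ is a Hadamard state.
\end{enumerate}
\end{theorem}

This is \cite[Thm.~1.1]{GHW} in the full range of \cite{HK}. The proof rests on
three observations.

First, the data of a solution $\phi$ on $\sH$ can be \emph{defined} by the jump
formula
\[
\DD(\one_{V>0}\,\phi)=\delta(V)\otimes(\text{data of }\phi),
\]
and likewise on $\sI_-$. If the data have positive frequency, a negative frequency
light ray which crosses $\sH$ misses the wavefront set of the right-hand side.
This ray comes from $\{V<0\}$, where $\one_{V>0}\phi$ vanishes, so it carries no
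singularity. The same formula gives purity on $\MU$.

Second, suppose that the energies of a light ray for $v_\sH$ and $v_\sI$ are not
both positive. Then its radial potential is strictly monotone, and the ray comes
from $\sH$ or $\sI_-$. On all other rays the spectral properties of the state
give the result.

Third, asymptotic completeness is a density statement, so it needs no estimate
uniform in the angular momentum. At bounded angular momentum it follows from
Gronwall's lemma and charge conservation.

\subsection{Bibliographical remarks}
We keep from \cite{GHW} the definition of the state, the separate treatment of
rays which reach the boundary, the use of two Killing fields on the other rays,
and the uniform boundedness argument in Lemma \ref{criterion}. Hadamard states
were obtained from characteristic data earlier by Moretti \cite{Mo} and in
\cite{DMP}. Cutting off a solution along a null hypersurface is a familiar
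device for the Goursat problem, see e.g.\ \cite{BW}. The link between spectral
conditions and wavefront sets in Lemma \ref{spectral} goes back to
Sahlmann--Verch \cite{SV0}.

The positivity of both energies on trapped rays is the key point of \cite{HK}.
It is the geodesic form of the fact that superradiant frequencies are not
trapped, due to Dafermos--Rodnianski--Shlapentokh-Rothman \cite{DRS}. It has
since been used for bosonic fields \cite{Kl,HK2}. In the exterior, Theorem
\ref{traces} is due to \cite{HN}, and its extension to $\M$ is in \cite{GHW}.
Separation of variables was applied to the Dirac propagator on Kerr by
Finster--Kamran--Smoller--Yau \cite{FKSY} and to wave operators by Batic
\cite{Ba}, who suggested that it should give another proof of completeness. Our
argument needs no integral representation of the propagator.

\subsection{Structure of the paper}
Sections \ref{s:weyl} and \ref{s:kerr} fix the setting. Section \ref{s:traces}
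constructs the traces. Its Subsections \ref{ss:radial} and \ref{ss:packets} are
our substitute for \cite{HN}. Theorem \ref{main} is proved in Section
\ref{s:unruh}. Appendix \ref{a:geo} contains the geometric proofs and Appendix
\ref{a:fourier} two lemmas of Fourier analysis.

\section{Weyl equation and Hadamard states}\label{s:weyl}

\subsection{General facts}
Let $(\M,g)$ be a globally hyperbolic spacetime of signature $(-+++)$ and $\DD$
its Weyl operator. Let $\N=\N^+\cup\N^-$ be the set of non-zero null covectors,
where $\pm\xi\cdot X>0$ for $\xi\in\N^\pm$ and $X$ future time-like. The
bicharacteristics are the lifts of null geodesics to $\N$. As unparametrized
curves they depend only on the conformal class of $g$.

\smallskip\noindent
(F1) \cite{Di,Mu,G} The Cauchy problem on a space-like Cauchy surface $\Sigma$
is well posed, and supports propagate causally. A distributional solution which
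vanishes near $\Sigma$ is zero. The flux of the conserved current through
$\Sigma$ is a scalar product on smooth space-compact solutions, independent of
$\Sigma$. The completion $\Sol(\M)$ is isometric to the space of $L^2$ Cauchy
data and contains all smooth solutions with such data. The inclusion
$\iota:\Sol(\M)\to L^2_{\rm loc}$ is continuous.

\smallskip\noindent
(F2) \cite{G,SV} On test sections, $\iota\iota^*$ is a constant multiple of the
causal propagator, and $\WF(\iota\iota^*)'\subset\N\times\N$.

\smallskip\noindent
(F3) \cite{DH,De} Let $L$ be a first order $2\times2$ system whose principal
symbol has determinant equal to a nowhere vanishing multiple of
$g^{-1}(\xi,\xi)$. Then $\WF(u)\subset\N\cup\WF(Lu)$. A connected piece of
bicharacteristic which misses $\WF(Lu)$ is either contained in $\WF(u)$ or
disjoint from it.

\subsection{Quasi-free states}
The CAR algebra of $\M$ is built on the dense subspace $\iota^*C_c^\infty(\M)$ of
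$\Sol(\M)$. Its gauge invariant quasi-free states correspond bijectively to pairs
of \emph{covariances} $C^\pm\geq0$ on $\Sol(\M)$ with $C^++C^-=\one$. If $C^\pm$
are projections, the state is a Fock state and is pure \cite[Ch.~17]{DG}.

The algebra of a causally convex open set $O$ is built on $\iota^*C_c^\infty(O)$.
The covariances of the restricted state are the compressions of $C^\pm$ to the
closure of that space. The state is \emph{Hadamard} on $O$ if its two-point
functions $\Lambda^\pm=\iota C^\pm\iota^*$ satisfy
$\WF(\Lambda^\pm)'\subset\N^\pm\times\N^\pm$ over $O\times O$.

\begin{lemma}\label{criterion}
If $\WF(C^\pm\phi)\subset\N^\pm$ over $O$ for all $\phi\in\Sol(\M)$, then the
state is Hadamard on $O$.
\end{lemma}

\begin{proof}
Let $(y_0,\xi_0)\notin\N^\pm$, with $y_0\in O$ and $\xi_0\neq0$. In a chart,
choose a test section $\chi$ supported near $y_0$ and a closed conic
neighborhood $\Gamma$ of $\xi_0$ such that $\operatorname{supp}\chi\times\Gamma$
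misses $\N^\pm$. Put $\chi_\xi=e^{iy\cdot\xi}\chi$. For each $\phi$, the quantity
$(C^\pm\iota^*\chi_\xi|\phi)=(\chi_\xi|\iota C^\pm\phi)$ decays rapidly in
$\Gamma$. By the uniform boundedness principle, so does
$\|C^\pm\iota^*\chi_\xi\|$. For any other test section $\chi'$ in a chart,
$\|\iota^*\chi'_{\xi'}\|$ is bounded in $\xi'$ by (F1). Hence
$(\chi_\xi|\Lambda^\pm\chi'_{\xi'})$ decays rapidly in $\xi\in\Gamma$, uniformly
in $\xi'$.

Since $\Lambda^\pm$ is Hermitian, it follows that
$\WF(\Lambda^\pm)'\subset(\N^\pm\cup o)\times(\N^\pm\cup o)$, where $o$ is the
zero section. In particular $\WF(\Lambda^+)'$ and $\WF(\Lambda^-)'$ are disjoint.
Both therefore lie in $\WF(\Lambda^++\Lambda^-)'=\WF(\iota\iota^*)'$, and (F2)
concludes the proof.
\end{proof}

\section{The Weyl equation on Kerr spacetime}\label{s:kerr}

\subsection{Coordinates}
We follow \cite{ON}. Fix $0<|a|<M$ and set
\begin{gather*}
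\Delta=r^2-2Mr+a^2=(r-r_+)(r-r_-),\qquad \rho^2=r^2+a^2\cos^2\theta,\\
\kappa=\frac{r_+-r_-}{2(r_+^2+a^2)},\qquad \Omega=\frac{a}{r_+^2+a^2},
\end{gather*}
where $0<r_-<r_+$. On $\MI=\R_t\times(r_+,\infty)_r\times S^2$ the metric is
given by
\begin{equation}\label{metric}
\begin{gathered}
\rho^2g^{-1}(\xi,\xi)=\Delta\xi_r^2-\frac{P^2}{\Delta}+K,\\
P=(r^2+a^2)\xi_t+a\xi_\varphi,\qquad
K=\xi_\theta^2+\Big(a\sin\theta\,\xi_t+\frac{\xi_\varphi}{\sin\theta}\Big)^2.
\end{gathered}
\end{equation}
The vector field $(r^2+a^2)\p_t+a\p_\varphi$ is future time-like, so $P>0$ on
$\N^+$. We set $v_\sI=\p_t$ and $v_\sH=\p_t+\Omega\p_\varphi$. Define $x(r)$ by
\begin{equation}\label{tortoise}
e^{2\kappa(x-r)}=(r-r_+)(r-r_-)^{-r_-/r_+},
\end{equation}
so that $dx/dr=(r^2+a^2)/\Delta$, and fix $\Theta(r)$ with $d\Theta/dr=a/\Delta$.
Put
\begin{gather*}
t^*=t+x,\quad \varphi^*=\varphi+\Theta,\qquad
\stt=t-x,\quad {}^*\varphi=\varphi-\Theta,\\
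U=e^{-\kappa\,\stt},\qquad V=e^{\kappa t^*},\qquad
\varphi^\#=\varphi-\Omega t.
\end{gather*}

The metric extends analytically to $\M=\R^2_{U,V}\times S^2_{\theta,\varphi^\#}$,
where $r\in(r_-,\infty)$ is an analytic function of $UV$. We have
\[
\MI=\{U,V>0\},\qquad \MIp=\{U,V<0\},\qquad \MU=\{V>0\}.
\]
The hypersurface $\sH=\{V=0\}$ is null, with future directed generator $-\p_U$.
On $\sH_-=\sH\cap\{U>0\}$ we may use the coordinates $(\stt,\theta,{}^*\varphi)$.

Let $w=1/r$. In the coordinates $(t^*,w,\theta,\varphi^*)$ the metric $w^2g$
extends analytically to $\hat\M=\{-\epsilon<w<1/r_+\}$. The hypersurface
$\sI_-=\{w=0\}$ is null, with future directed generator $\p_{t^*}$.

\subsection{Causal structure and null geodesics}
The next two propositions are proved in Appendix \ref{a:geo}.

\begin{proposition}\label{causal}
Let $\tilde U=e^{-\kappa r}U$ and $\tilde V=e^{-\kappa r}V$.
\begin{enumerate}
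\item Along future directed causal curves in $\M$, $\tilde V$ is non-decreasing
and $\tilde U$ is non-increasing.
\item The level sets of $\tau=\tilde V-\tilde U$ are space-like Cauchy surfaces
of $\M$.
\item The function $\hat\tau=t^*+M^2w$ has time-like gradient on
$\{w\geq0\}\subset\hat\M$.
\end{enumerate}
\end{proposition}

By (1), the sets $\MI$, $\MIp$ and $\MU$ are causally convex. Moreover, a causal
curve through $\MI$ can meet $\Sigma=\{U=V\}$ only in $\Sigma\cap\MI=\{t=0\}$.
This is therefore a Cauchy surface of $\MI$, and similarly for $\MIp$. Since
$\{U=V=0\}$ has measure zero in $\Sigma$, splitting the Cauchy data gives
\begin{equation}\label{split}
\Sol(\M)=\Sol(\MI)\oplus\Sol(\MIp).
\end{equation}

\begin{proposition}\label{rays}
Let $\gamma\subset\N^\pm$ be a maximal bicharacteristic of $\M$ which meets
$\{V>0\}$. Then one of the following holds:
\begin{enumerate}
\item[(a)] $\gamma$ crosses $\sH$ transversally;
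\item[(b)] the continuation of $\gamma$ in $\hat\M$ crosses $\sI_-$
transversally;
\item[(c)] $\gamma$ meets $\MI$, and $\pm\xi\cdot v_\sH>0$,
$\pm\xi\cdot v_\sI>0$ along $\gamma$.
\end{enumerate}
\end{proposition}

\subsection{The Weyl equation in the exterior}
Let $\mathfrak h$ be the space of $L^2$ spinors on the round sphere, with scalar
product $\langle\cdot,\cdot\rangle$ and norm $|\cdot|$. In terms of the Pauli
matrices, put
\[
\sigma=\sigma_3=\diag(1,-1),\qquad
\slashed\p=\sigma_1\big(\p_\theta+\tfrac12\cot\theta\big)
+\frac{\sigma_2}{\sin\theta}\p_\varphi,\qquad
\beta=a\sin\theta\,\sigma_2 .
\]
The Dirac operator $-i\slashed\p$ of the sphere is self-adjoint and elliptic,
and $\beta$ is a smooth Hermitian endomorphism. Both commute with $\p_\varphi$
and anticommute with $\sigma$. Shifts of the angle $\varphi$ are lifted to
spinors by the flow of $\p_\varphi$.

Take the components of a Weyl spinor in Carter's tetrad, whose real null vectors
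are
\[
\ell_\pm=(2\Delta\rho^2)^{-1/2}
\big((r^2+a^2)\p_t\pm\Delta\p_r+a\p_\varphi\big).
\]
Multiply them by $\Delta^{1/4}$ and by suitable nowhere vanishing analytic
functions of $r>0$ and $\cos\theta$. The result $u=(u_1,u_2)$ is an
$\mathfrak h$-valued function of $(t,x)\in\R^2$, and the Weyl equation takes the
classical separable form $Du=0$ \cite[Ch.~10]{Ch}, where
\begin{equation}\label{D}
D=(1+q\beta)\p_t+b\,\p_\varphi+\sigma\p_x+q\slashed\p,\qquad
q=\frac{\sqrt\Delta}{r^2+a^2},\quad b=\frac a{r^2+a^2}.
\end{equation}
(The other chirality is the complex conjugate equation, and is treated in the
same way.) Conservation of the current is Green's identity
\begin{equation}\label{green}
\p_t\langle u,(1+q\beta)u'\rangle+\p_x\langle u,\sigma u'\rangle
=\langle Du,u'\rangle+\langle u,Du'\rangle .
\end{equation}
The scalar product of $\Sol(\MI)$ is
$(u|u')_t=\int\langle u,(1+q\beta)u'\rangle\,dx$, and $\|q\beta\|\leq\frac12$.
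The flows of $v_\sH$ and $v_\sI$ act on $u$ by translations of $t$ and $\varphi$.
They define unitary groups on $\Sol(\MI)$, with self-adjoint generators $L_\sH$
and $L_\sI$.

\subsection{Extension across the horizon and null infinity}
The boosted vectors $\sqrt{U/V}\,\ell_+$ and $\sqrt{V/U}\,\ell_-$ extend
analytically to $\M$. Passing to this tetrad amounts to writing $u=W\phi$ with
$W=\diag(\sqrt{\kappa U},\sqrt{\kappa V})$. We have
$dt\,dx=(2\kappa^2UV)^{-1}dU\,dV$, and the Weyl operator of $\M$ is
\begin{equation}\label{DK}
\DD=\frac{WDW}{2\kappa^2UV}
=\diag\big(\p_V+Ub_1\p_\varphi,\,-\p_U+Vb_1\p_\varphi\big)
+q_1\Big(\slashed\p+\beta\big(\p_t-\tfrac\kappa2\sigma\big)\Big).
\end{equation}
Here $\p_t=\kappa(V\p_V-U\p_U)-\Omega\p_\varphi$, while
$b_1=(b-\Omega)/(2\kappa UV)$ and $q_1=q/(2\kappa\sqrt{UV})$ are analytic
functions of $r\in(r_-,\infty)$. By \eqref{DK}, the wedge reflection
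$(R\phi)(U,V)=\sigma\phi(-U,-V)$ anticommutes with $\DD$. It is unitary on
$\Sol(\M)$ and exchanges the two terms of \eqref{split}.

Near infinity we write $u=\hat W\hat\phi$ with $\hat W=\diag(w,1)$. We have
$dt\,dx=J\,dt^*dw$ with $J=r^2(r^2+a^2)/\Delta$, and
\begin{equation}\label{DI}
\hat\DD=J\hat WD\hat W
=\diag\Big(\frac2\Delta\big((r^2+a^2)\p_{t^*}+a\p_\varphi\big)-w\p_w w,\ \p_w\Big)
+\frac r{\sqrt\Delta}\big(\slashed\p+\beta\p_{t^*}\big).
\end{equation}
This operator extends analytically to $\hat\M$. The operators $\DD$ and $\hat\DD$
are formally skew-adjoint for $dU\,dV$ and $dt^*dw$, and both satisfy the
hypothesis of (F3). The coefficient of $\p_V$ in $\DD$ is $\diag(1,0)$ on $\sH$.
The coefficient of $\p_w$ in $\hat\DD$ is $\diag(0,1)$ on $\sI_-$.

\section{Traces on the horizon and at infinity}\label{s:traces}

\subsection{The jump formulas}
We first check that a solution can be extended by zero across $\sI_-$.

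\begin{lemma}\label{local}
The map $\phi\mapsto\one_{w>0}\hat\phi$ is continuous from $\Sol(\MI)$ to
$L^2_{\rm loc}(\hat\M)$.
\end{lemma}

\begin{proof}
Let $\phi$ be smooth and space-compact. Write $\hat\tau=t+h(x)$. Let $h_n$ be the
continuous function equal to $h$ on $[-n,n]$ and constant on each remaining
half-line. The graph $\{t+h_n(x)=s\}$ is piecewise space-like and $t$ is bounded
on it. By \eqref{green}, the flux through it is $\|\phi\|^2$. Letting
$n\to\infty$, we see that the flux through $\{\hat\tau=s,\,w>0\}$ is at most
$\|\phi\|^2$. The flux density is the quadratic form in $\hat\phi$ given by the
symbol of $\hat\DD$ at $d\hat\tau$. By Proposition \ref{causal}(3), this form is
uniformly positive on compact subsets of $\{w\geq0\}$. It remains to integrate in
$s$.
\end{proof}

Let $L^2(\sH)$ be the space of first components which are square integrable for
$dU$ and the measure of $S^2$. Let $L^2(\sI_-)$ be the corresponding space of
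second components, with $dt^*$ in place of $dU$. We identify $L^2(\sI_-')$ with
$L^2(\sI_-)$ through $R$.

\begin{theorem}\label{traces}
There is a unitary map
\[
S=S_\sH\oplus S_\sI\oplus S_\sI R:\ \Sol(\M)\to
L^2(\sH)\oplus L^2(\sI_-)\oplus L^2(\sI_-')
\]
such that, for all $\phi\in\Sol(\M)$,
\begin{equation}\label{jump}
\DD(\one_{V>0}\phi)=\delta(V)\otimes(S_\sH\phi,0),\qquad
\hat\DD(\one_{w>0}\hat\phi)=\delta(w)\otimes(0,S_\sI\phi).
\end{equation}
It maps $\Sol(\MI)$ onto $L^2(\sH_-)\oplus L^2(\sI_-)\oplus\{0\}$. On this space,
$S_\sI$ intertwines $L_\sI$ with $i^{-1}\p_{t^*}$, and $\sqrt{\kappa U}S_\sH$
intertwines $L_\sH$ with $i^{-1}\p_s$, where $s=\stt$ and $\varphi^\#$ is held
fixed.
\end{theorem}

The formulas \eqref{jump} determine $S$. For solutions which are smooth up to
the boundary they say that $S_\sH\phi=\phi_1|_\sH$ and
$S_\sI\phi=\hat\phi_2|_{\sI_-}$. These are the traces of \cite{GHW}, up to
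nowhere vanishing factors depending only on $\theta$. Such factors commute with
$\p_U$ and $\p_{t^*}$ and do not affect the state.

\subsection{The radial equation}\label{ss:radial}
Fix $m\in\frac12+\mathbb Z$, an integer $n\geq1$ and a compact set
$I\subset\R\setminus\{0\}$. On $\mathfrak h_m=\ker(\p_\varphi-im)$ the operator
$A_\lambda=-i\slashed\p+\lambda\beta$, $\lambda\in\R$, is self-adjoint with
compact resolvent. Let $\mathfrak e_\lambda$ be its spectral subspace for
$[-n,n]$. This space is finite dimensional, and it is invariant under $\sigma$
because $\sigma A_\lambda=-A_\lambda\sigma$. With $\vartheta=\lambda x+m\Theta$
and $z=z(x)\in\mathfrak e_\lambda$, we have
\begin{equation}\label{radial}
D\big(e^{i\lambda t-i\sigma\vartheta}z\big)
=e^{i\lambda t-i\sigma\vartheta}\sigma(z'-Bz),\qquad
B=-iq\,\sigma e^{2i\sigma\vartheta}A_\lambda .
\end{equation}

\begin{lemma}\label{ode}
Let $\lambda\in I$ and $F\in C_c^\infty(\R;\mathfrak e_\lambda)$. Every solution
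of $z'=Bz+F$ in $\mathfrak e_\lambda$ has limits at $\pm\infty$. Set
\[
z^{\rm in}=(z_1(-\infty),z_2(+\infty)),\qquad
z^{\rm out}=(z_1(+\infty),z_2(-\infty)).
\]
Each of the maps $z\mapsto z^{\rm in}$, $z\mapsto z^{\rm out}$ is a bijection
from the set of solutions onto $\mathfrak e_\lambda$, and
$\sup|z|\leq C(|z^{\rm in/out}|+\int|F|)$ uniformly in $\lambda\in I$.
\end{lemma}

\begin{proof}
By variation of constants it suffices to treat $F=0$. As $x\to-\infty$, $B$
decays exponentially. As $x\to+\infty$, the functions $qe^{\pm2im\Theta}$ are
$O(x^{-1})$ and their derivatives are $O(x^{-2})$. Integrating
$e^{\pm2i\lambda x}$ by parts gives $Q(x):=\int_x^\infty B=O(x^{-1})$. As in
\cite{HL}, we then have
\[
\big((1+Q)z\big)'=QBz,\qquad QB=O(x^{-2}).
\]
By Gronwall's lemma the limits exist, and $|z(x)|\leq C|z(x')|$ for all
$x,x'\in[-\infty,+\infty]$, uniformly in $\lambda\in I$.

Since $\sigma B=-iq\,e^{i\sigma\vartheta}A_\lambda e^{-i\sigma\vartheta}$ is
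skew-adjoint, $|z_1|^2-|z_2|^2$ is constant. Hence $|z^{\rm in}|=|z^{\rm out}|$
and $|z(-\infty)|^2\leq2|z^{\rm in}|^2$. This gives the bound. Both maps are thus
injective, and they are bijective by equality of dimensions.
\end{proof}

\subsection{Wave packets}\label{ss:packets}
A \emph{packet} is a function
\begin{equation}\label{packet}
u(t,x)=\frac1{\sqrt{2\pi}}\int_Ie^{i\lambda t-i\sigma\vartheta}
z(\lambda,x)\,d\lambda,
\end{equation}
for some $m,n,I$. Here $z(\lambda,\cdot)$ is as in Lemma \ref{ode} and is
measurable in $\lambda$, and $z^{\rm in}\in L^2(I;\mathfrak h)$. We require that
$F(\lambda,\cdot)$ stay in a bounded subset of $C_c^\infty(\R;\mathfrak h)$. The
packet is \emph{free} if $F=0$. By ellipticity of $A_\lambda$, packets are
smooth. The source $v=Du$ is obtained by replacing $z$ with $\sigma F$ in
\eqref{packet}.

At fixed $x$, consider $u_1$ as a function of $(\stt,\theta,{}^*\varphi)$ and
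$u_2$ as a function of $(t^*,\theta,\varphi^*)$. They are then the inverse
Fourier transforms of $z_1(\cdot,x)$ and $z_2(\cdot,x)$. By Lemma \ref{ode} and
dominated convergence, both converge in $L^2(\R\times S^2)$ as $x\to\pm\infty$.
We set
\[
f_\sH=\lim_{x\to-\infty}u_1,\qquad f_\sI=\lim_{x\to+\infty}u_2 .
\]
Thus $(f_\sH,f_\sI)$ is the inverse Fourier transform of $z^{\rm in}$.

\begin{lemma}\label{charge}
For every packet and every $t$,
\[
(u|u)_t=\|z^{\rm in}\|^2_{L^2(I)}
+2\operatorname{Re}\int_{-\infty}^t\!\int\langle u,v\rangle\,dx\,dt'
=\|z^{\rm out}\|^2_{L^2(I)}
-2\operatorname{Re}\int_t^{\infty}\!\!\int\langle u,v\rangle\,dx\,dt'.
\]
\end{lemma}

\begin{proof}
The integrals converge absolutely, since $u$ and $v$ are square integrable on
strips $\{|x|\leq x_0\}$ and $v$ is supported in such a strip. Integrate
\eqref{green} over $(-\infty,t]\times[-x_0,x_0]$. By the Riemann--Lebesgue lemma
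there is no contribution from $t'=-\infty$. The flux entering through $x=-x_0$ is
\[
\int_{\stt<t+x_0}|u_1|^2\,d\,\stt-\int_{t^*<t-x_0}|u_2|^2\,dt^* ,
\]
which tends to $\|f_\sH\|^2$ as $x_0\to\infty$. In the same way, the flux
entering through $x=x_0$ tends to $\|f_\sI\|^2$. This proves the first identity.
For the second, integrate over $[t,\infty)\times[-x_0,x_0]$.
\end{proof}

In particular, free packets belong to $\Sol(\MI)$.

\begin{lemma}\label{dense}
Free packets span a dense subspace of $\Sol(\MI)$.
\end{lemma}

\begin{proof}
Let $u^0\in\Sol(\MI)$ be orthogonal to all free packets. Take
$v_0\in C_c^\infty(\R_x;\mathfrak h_m)$, $\alpha\in C_c^\infty(\R\setminus\{0\})$
and $\zeta\in C_c^\infty((-1,1))$ with $\zeta(0)=1$. Put
\[
v_n(t,x)=\frac1{\sqrt{2\pi}}\int e^{i\lambda t}\alpha(\lambda)\,
\zeta(A_\lambda/n)v_0(x)\,d\lambda .
\]
Duhamel's formula gives
$\|e^{isA_\lambda}-e^{isA_{\lambda'}}\|\leq|as|\,|\lambda-\lambda'|$. By Fourier
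inversion for $\zeta$, the map $\lambda\mapsto\zeta(A_\lambda/n)$ is therefore
Lipschitz with constant $O(1/n)$. It also tends strongly to $\one$ as
$n\to\infty$. Hence $\alpha\,\zeta(A_\lambda/n)v_0\to\alpha v_0$ in
$H^1(\R_\lambda;L^2(\R_x;\mathfrak h))$, and so
\begin{equation}\label{conv}
v_n\to\check\alpha(t)v_0(x)\quad\text{in }L^1(\R_t;L^2(\R_x;\mathfrak h)),
\end{equation}
where $\check\alpha$ is the inverse Fourier transform of $\alpha$.

Lemma \ref{ode} provides two packets with source $v_n$, namely $u^{\rm ret}$ with
$z^{\rm in}=0$ and $u^{\rm adv}$ with $z^{\rm out}=0$. By Lemma \ref{charge},
their norms tend to zero as $t\to-\infty$ and as $t\to+\infty$ respectively. The
integrated form of \eqref{green} extends by density from space-compact solutions
to $u^0$, and gives
\[
(u^0|u^{\rm ret})_t=\int_{-\infty}^t\!\int\langle u^0,v_n\rangle\,dx\,dt',
\qquad
(u^0|u^{\rm adv})_t=-\int_t^\infty\!\!\int\langle u^0,v_n\rangle\,dx\,dt'.
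\]
Since $u^{\rm ret}-u^{\rm adv}$ is a free packet, we obtain
$\iint\langle u^0,v_n\rangle\,dx\,dt=0$. By \eqref{conv}, the bounded function
$t\mapsto\int\langle u^0,v_0\rangle\,dx$ has Fourier transform supported at $0$,
so it is constant. Thus $u^0$ does not depend on $t$.

For any $m,n$, the projection of $u^0$ on $\mathfrak e_0$ is then
$e^{-i\sigma\vartheta}z$, where $z'=Bz$ with $\lambda=0$. As $B$ is integrable
near $-\infty$, we have $|z(0)|\leq C|z(x)|$ for $x\leq0$. Since $z$ is square
integrable, it vanishes. Hence $u^0=0$.
\end{proof}

\subsection{Proof of Theorem \ref{traces}}
\emph{Step 1: the exterior.} For a free packet $u=W\phi$, set
$S_\sH\phi=\one_{U>0}(\kappa U)^{-1/2}f_\sH$ and $S_\sI\phi=f_\sI$. Packets with
different $m$ are orthogonal, and so are their data. By Lemma \ref{charge},
$S_\sH\oplus S_\sI$ is therefore an isometry from the span of free packets into
$L^2(\sH_-)\oplus L^2(\sI_-)$. Its domain is dense by Lemma \ref{dense}. Its
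range is dense because $z^{\rm in}(\lambda)\in\mathfrak e_\lambda$ can be
prescribed freely, and $m,n,I$ are arbitrary. So it extends to a unitary map on
$\Sol(\MI)$. The intertwining relations hold on packets, because the limits
$f_\sH,f_\sI$ commute with translations of $t$ and $\varphi$.

\emph{Step 2: the jump formulas for $\Sol(\MI)$.} Let $\phi$ be a free packet and
$\chi$ a test section supported in $\{U>0\}$. By \eqref{DK} and \eqref{green},
\[
-\int_{V>0}\langle\DD\chi,\phi\rangle\,dU\,dV
=-\lim_{x_0\to\infty}\int_{x>-x_0}\langle DW\chi,u\rangle\,dt\,dx
=\lim_{x_0\to\infty}\int_{x=-x_0}\langle W\chi,\sigma u\rangle\,dt .
\]
On $\{x=-x_0\}$, the second component $\sqrt{\kappa V}\chi_2$ of $W\chi$ tends to
$0$ in $L^2$, while $u_2$ stays bounded in $L^2$. The limit is thus
\[
\int\big\langle\sqrt{\kappa U}\,\chi_1|_\sH,f_\sH\big\rangle\,d\,\stt
=\int\langle\chi_1|_\sH,S_\sH\phi\rangle\,dU .
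\]
This is the first formula of \eqref{jump} on $\{U>0\}$. The second is obtained in
the same way from \eqref{DI}, on the region $\{x<x_0\}$. This time the component
$w\chi_1$ of $\hat W\chi$ drops out. By (F1) and Lemma \ref{local}, both formulas
extend to all $\phi\in\Sol(\MI)$.

\emph{Step 3: the Kruskal extension.} Let $\phi$ have smooth Cauchy data with
compact support in $\Sigma\cap\MI$. Then $\phi$ is smooth on $\M$. By Proposition
\ref{causal}(1), it is supported in $\{U>0\}\cup\{V>0\}$. So $\phi_1|_\sH$
vanishes for $U\leq0$, and Step 2 shows that it equals $S_\sH\phi$. Consequently
$(R\phi)_1|_\sH(U)=S_\sH\phi(-U)$. For $\phi,\phi'\in\Sol(\MI)$ we define
\[
S_\sH(\phi+R\phi')(U)=S_\sH\phi(U)+S_\sH\phi'(-U),\qquad
S_\sI(\phi+R\phi')=S_\sI\phi .
\]
By \eqref{split} and Step 1, $S$ is unitary. On a dense set of smooth solutions
$S_\sH$ is the restriction of the first component to all of $\sH$. The first
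formula of \eqref{jump} therefore holds on $\M$ for these solutions, and for all
solutions by continuity. The second involves only the restriction to $\MI$, and
was proved in Step 2. \qed

\section{The Unruh state in the Kerr--Kruskal spacetime}\label{s:unruh}

\begin{definition}
The \emph{Unruh state} $\omega_\M$ is the quasi-free state with covariances
\[
C^\pm=S^{-1}\big(\one_{\R^\pm}(-i^{-1}\p_U)\oplus\one_{\R^\pm}(i^{-1}\p_{t^*})
\oplus\one_{\R^\mp}(i^{-1}\p_{t^*})\big)S .
\]
\end{definition}

\subsection{Proof of Theorem \ref{main}, parts (1)--(3)}
Since $S$ is unitary, the data determine $C^\pm$, which are complementary
orthogonal projections. This proves (1) and the purity of $\omega_\M$.

The orthogonal complement of $\iota^*C_c^\infty(\MU)$ consists of the solutions
which vanish on $\{V>0\}$. We claim that
\begin{equation}\label{kernel}
\phi=0\text{ on }\{V>0\}\iff S_\sH\phi=0\text{ and }S_\sI\phi=0 .
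\end{equation}
The direct implication is immediate from \eqref{jump}. Conversely, if both traces
vanish, then $\phi$ is orthogonal to $\Sol(\MI)$ by Theorem \ref{traces}, so it
vanishes on $\MI$. By \eqref{jump}, $\one_{V>0}\phi$ is a solution on $\M$. It is
supported in $\{V\geq0,\,U\leq0\}\subset\{\tau\geq0\}$, so it vanishes near the
Cauchy surface $\{\tau=-1\}$. By (F1) it is zero, which proves \eqref{kernel}.

The closure of $\iota^*C_c^\infty(\MU)$ is therefore
$S^{-1}(L^2(\sH)\oplus L^2(\sI_-)\oplus\{0\})$. This space is invariant under
$C^\pm$. The compressions of $C^\pm$ to it are projections, and (2) follows.

Finally, write $\Sol(\MI)=\Sol_\sH\oplus\Sol_\sI$, where the two terms are the
inverse images under $S$ of $L^2(\sH_-)$ and $L^2(\sI_-)$. By Theorem
\ref{traces} and Lemma \ref{thermal}, the compression of $C^\pm$ to $\Sol(\MI)$
is
\begin{equation}\label{exterior}
C^\pm_{\rm I}=\chi^\pm(L_\sH)\oplus\one_{\R^\pm}(L_\sI),\qquad
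\chi^\pm(\lambda)=\big(1+e^{\mp2\pi\lambda/\kappa}\big)^{-1}.
\end{equation}
The first term is the Fermi--Dirac distribution for $v_\sH$ at temperature
$\kappa/2\pi$. This is (3). \qed

\subsection{Proof of the Hadamard property}
By Lemma \ref{criterion} we must show that $\WF(\phi)\subset\N^\pm$ over
$\{V>0\}$ whenever $\phi=C^\pm\phi$. We treat the upper sign. For the lower one,
reverse all frequencies. By (F3), $\WF(\phi)$ is a union of maximal
bicharacteristics. Let $\gamma\subset\N^-$ be a maximal bicharacteristic which
meets $\{V>0\}$. It suffices to find one point of $\gamma$ outside $\WF(\phi)$.
We go through the cases of Proposition \ref{rays}.

\emph{Case (a).} Let $X=-\p_U$. The trace $S_\sH\phi$ has non-negative frequency
for $X$. By Lemma \ref{spectral}, its wavefront set lies in
$\{\xi\cdot X\geq0\}$. By \eqref{jump} and the rule for tensor products
\cite[Thm.~8.2.9]{Ho},
\[
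\WF\big(\DD(\one_{V>0}\phi)\big)\subset\{V=0,\ \xi\cdot X\geq0\}.
\]
At a point of $\gamma$ over $\sH$ we have $\xi\cdot X<0$, because $X$ is future
null and $\gamma\subset\N^-$ is transversal to $\sH$. So $\gamma$ misses this
set. Moreover $\gamma$ enters $\{V<0\}$, where $\one_{V>0}\phi$ vanishes. By
(F3), $\gamma$ is disjoint from $\WF(\one_{V>0}\phi)$, which equals $\WF(\phi)$
over $\{V>0\}$.

\emph{Case (b).} The same argument applies in $\hat\M$, with $w$, $\p_{t^*}$,
$\hat\DD$, $\hat\phi$ and $S_\sI$ in place of $V$, $-\p_U$, $\DD$, $\phi$ and
$S_\sH$.

\emph{Case (c).} On $\MI$ we have $\phi=\phi_\sH+\phi_\sI$, where $\phi_\sH$ and
$\phi_\sI$ are the projections of $\phi$ on $\Sol_\sH$ and $\Sol_\sI$. The
spectral measure of $\phi_\sI$ for $L_\sI$ is supported in $[0,\infty)$. For
$\lambda>0$, let $\Pi$ be the orthogonal projection of $\Sol(\M)$ onto the
spectral subspace of $L_\sH|_{\Sol_\sH}$ for $(-\infty,-\lambda)$. Since
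$\phi=C^+\phi$ and $C^+$ is a projection, \eqref{exterior} gives
\[
\|\Pi\phi_\sH\|^2=\|\Pi C^+\phi\|^2\leq\|\Pi C^+\Pi\|\,\|\phi\|^2
\leq e^{-2\pi\lambda/\kappa}\|\phi\|^2 .
\]
We apply Lemma \ref{spectral} twice, in the coordinates $(t,x,\theta,\varphi^\#)$
and $(t,x,\theta,\varphi)$. Over $\MI$ it yields
\[
\WF(\phi_\sH)\subset\{\xi\cdot v_\sH\geq0\},\qquad
\WF(\phi_\sI)\subset\{\xi\cdot v_\sI\geq0\}.
\]
Both quantities are negative on $\gamma$. Hence $\gamma$ misses $\WF(\phi)$ over
$\MI$. This proves (4) and completes the proof of Theorem \ref{main}. \qed

\appendix

\section{Cauchy surfaces and null geodesics}\label{a:geo}

We use the following remark twice. On a compact set where a function $T$ has
time-like gradient, causal vectors satisfy $|X|\leq C|dT\cdot X|$ for any
Riemannian norm. A causal curve which stays in such a set has finite length, and
hence has endpoints.

\subsection{Proof of Proposition \ref{causal}}
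Let $T=t^*-y(r)$ or $T=\stt+y(r)$. By \eqref{metric},
\begin{equation}\label{time}
\rho^2g^{-1}(dT,dT)=a^2\sin^2\theta-2(r^2+a^2)y'+\Delta y'^2 .
\end{equation}
For $y=-M^2/r$ and $r>r_+$, the right-hand side is at most $a^2-M^2<0$. This
proves (3), since $\rho^2g^{-1}$ is continuous and non-degenerate up to $w=0$.

For $y=r$ the right-hand side is $-(\rho^2+2Mr)$. On $\MI$ we have
$\tilde V=e^{\kappa(t^*-r)}$ and $\tilde U=e^{-\kappa(\stt+r)}$. By analyticity,
\[
\rho^2g^{-1}(d\tilde V,d\tilde V)=-\kappa^2\tilde V^2(\rho^2+2Mr)\leq0
\]
on all of $\M$, and likewise for $\tilde U$. The product $\tilde U\tilde V$ is
the right-hand side of \eqref{tortoise}. As a function of $r$ it has positive
derivative and maps $(r_-,\infty)$ onto $\R$. So $(\tilde U,\tilde V)$ are global
coordinates on $\R^2$. The causal covectors $d\tilde V$ and $-d\tilde U$ are thus
linearly independent everywhere. They are non-negative on future causal vectors
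in $\MI$, hence in $\M$ by connectedness. This proves (1), and shows that $d\tau$
is time-like.

Suppose that $\tau$ is bounded towards one end of an inextendible causal curve.
By (1), so are $\tilde U$ and $\tilde V$. That end then stays in a compact set
and has an endpoint, a contradiction. So $\tau$ takes every real value exactly
once on the curve, which proves (2). \qed

\subsection{Proof of Proposition \ref{rays}}
A null geodesic which is tangent to a null hypersurface is one of its generators.
Transversality in (a) and (b) is therefore automatic. Replacing $\xi$ by $-\xi$,
we may assume $\gamma\subset\N^+$.

Suppose that $\gamma$ does not meet $\sH$. Towards the past, $\tilde V$ is then
positive and bounded while $\tau\to-\infty$. So $\gamma$ eventually lies in
$\MI$, and
\begin{equation}\label{past}
\tilde U\to+\infty,\qquad t=(2\kappa)^{-1}\log(\tilde V/\tilde U)\to-\infty .
\end{equation}
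The energies $E_\sH=\xi\cdot v_\sH$, $E_\sI=\xi\cdot v_\sI$ and the function $K$
are constant along $\gamma$. We assume that $E_\sH$ and $E_\sI$ are not both
positive, and prove (b).

We have $P=(r_+^2+a^2)E_\sH+(r^2-r_+^2)E_\sI$, and $P>0$ on $\gamma$. So exactly
one of the two energies is positive. Now
\[
\Phi(r):=\frac{P}{\sqrt\Delta}
=(r_+^2+a^2)E_\sH\,\frac1{\sqrt\Delta}
+E_\sI\,(r+r_+)\sqrt{\frac{r-r_+}{r-r_-}} .
\]
On $(r_+,\infty)$ the coefficient of $E_\sH$ has negative derivative, and that of
$E_\sI$ has positive derivative. Hence $\Phi'$ \emph{never vanishes}.

Also $K>0$. Otherwise $\xi_\varphi=-a\sin^2\theta_0\,\xi_t$ at some point of
$\gamma$. Then $P=(r^2+a^2\cos^2\theta_0)E_\sI$ for all $r$, and both energies
would be positive.

Parametrize $\gamma$ towards the future by the Hamiltonian flow of
$-\frac12\rho^2g^{-1}$, and put $\eta=-\sqrt\Delta\,\xi_r$. By \eqref{metric},
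\begin{equation}\label{flow}
\dot r=\sqrt\Delta\,\eta,\qquad \eta^2=\Phi^2-K,\qquad
\dot\eta=\sqrt\Delta\,\Phi\Phi',\qquad
\dot t=\frac{(r^2+a^2)P}{\Delta}+O(1).
\end{equation}
In particular $\Phi\geq\sqrt K>0$ on $\gamma$, and $\eta$ is strictly monotone.
So $r$ is eventually strictly monotone towards the past, with a limit
$r_\infty\in[r_+,\infty]$.

Suppose that $r_+<r_\infty<\infty$. Then $\dot t$ is bounded, so the parameter
tends to $-\infty$ by \eqref{past}. But $\eta$ is bounded and $\dot\eta$ has a
non-zero limit, which is absurd.

Hence $r_\infty=r_+$ or $r_\infty=\infty$. The bound $\Phi\geq\sqrt K$ forces
$E_\sH>0$ in the first case and $E_\sI>0$ in the second. In both cases
$P\geq cr^2$ near $r_\infty$, with $c>0$. Since $\dot r^2=P^2-K\Delta$,
\eqref{flow} gives
\[
\frac{\dot t}{|\dot r|}=\frac{dx}{dr}+O(r^{-2}),
\]
and the error is integrable in $r$. If $r_\infty=r_+$, then $\dot r>0$ and $t-x$
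stays bounded. So $\tilde U$ stays bounded, contrary to \eqref{past}.

Thus $r_\infty=\infty$. Then $\dot r<0$, and $t^*=t+x$ stays bounded while
$w\to0$. By Proposition \ref{causal}(3) and the remark above, the curve has an
endpoint on $\sI_-$. A geodesic with an endpoint extends through it as a
geodesic, so (b) holds. \qed

\section{Spectral projections and wavefront sets}\label{a:fourier}

\begin{lemma}\label{spectral}
Let $Z$ be a manifold, and consider a vector bundle on $\R_s\times Z$ pulled back
from $Z$. Let $\mathcal X$ be a Hilbert space of sections, continuously embedded
in $L^2_{\rm loc}$, on which the translations $u\mapsto u(\cdot+s)$ form a
strongly continuous unitary group $e^{isL}$. If $u\in\mathcal X$ and
$\|\one_{(-\infty,-\lambda)}(L)u\|=O(\lambda^{-\infty})$ as $\lambda\to+\infty$,
then $\WF(u)\subset\{\xi\cdot\p_s\geq0\}$.
\end{lemma}

\begin{proof}
Let $\chi$ be a cutoff in a product chart, and let $\xi=(-\lambda,\xi')$ with
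$\lambda\geq1$. For any $k$, the spectral theorem gives $u=u'+(L+\lambda)^ku''$,
where
\[
u'=\one_{(-\infty,-\lambda/2)}(L)u,\qquad \|u''\|\leq(2/\lambda)^k\|u\| .
\]
Since $L$ acts as $i^{-1}\p_s$, integration by parts yields
\[
\mathcal F(\chi u)(\xi)=\mathcal F(\chi u')(\xi)
+\mathcal F\big(((i\p_s)^k\chi)\,u''\big)(\xi)=O(\lambda^{-k}),
\]
uniformly in $\xi'$. So $\mathcal F(\chi u)$ decays rapidly in each cone
$\{\xi\cdot\p_s\leq-\epsilon|\xi|\}$.
\end{proof}

The last lemma is the standard computation behind the Unruh effect \cite{U}.

\begin{lemma}\label{thermal}
Define an isometry $j:L^2(\R_s)\to L^2(\R_U)$ by
$(jf)(U)=\one_{U>0}(\kappa U)^{-1/2}f(s)$, where $U=e^{-\kappa s}$. Then
\[
j^*\,\one_{\R^\pm}(-i^{-1}\p_U)\,j=\chi^\pm(i^{-1}\p_s),\qquad
\chi^\pm(\lambda)=\big(1+e^{\mp2\pi\lambda/\kappa}\big)^{-1}.
\]
\end{lemma}

\begin{proof}
The operator $\operatorname{sgn}(-i^{-1}\p_U)$ has kernel
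$(i\pi)^{-1}{\rm pv}\,(U-U')^{-1}$. Since
\[
\frac{\kappa\sqrt{UU'}}{U-U'}=-\frac{\kappa}{2\sinh(\kappa(s-s')/2)},
\]
its compression by $j$ is the convolution with
$\frac{i\kappa}{2\pi}\,{\rm pv}\,(\sinh(\kappa s/2))^{-1}$. This is the Fourier
multiplier
\[
\frac\kappa{2\pi}\int_\R\frac{\sin\lambda s}{\sinh(\kappa s/2)}\,ds
=\tanh\frac{\pi\lambda}\kappa .
\]
Finally $\one_{\R^\pm}=\frac12(1\pm\operatorname{sgn})$ and
$\chi^\pm(\lambda)=\frac12(1\pm\tanh(\pi\lambda/\kappa))$.
\end{proof}

\end{document}
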